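\documentclass[12pt]{amsart}

\title[Anchored expansion and speed]{Under anchored expansion, random walks spread as fast as on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\dr}{\mathsf{dr}}

\begin{document}

\begin{abstract}
  Vir\'ag proved that a random walk on a bounded degree graph with anchored expansion has positive speed.
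  We ask how small the speed can be for a given expansion constant and growth rate.
  We prove the optimal lower bound, which is an equality on regular trees.
  It remains valid when the degrees grow like a power $\alpha<\frac12$ of the distance from the root, while for $\alpha=\frac12$ the lower speed can vanish.
\end{abstract}

\maketitle

\section{Introduction}

Isoperimetric inequalities are a basic tool for showing that a random walk escapes quickly.
They are also fragile.
A random perturbation of a graph typically creates arbitrarily large sets with tiny boundary, and these act as traps for the walk.
What often survives is \emph{anchored} expansion, in which only large connected sets containing a fixed root are required to have large boundary.
A theorem of Vir\'ag~\cite{Virag} says that for bounded degree graphs this is enough for positive speed, but its bound is much weaker than the one available without traps.
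This leads to the question: {\em How much speed can the traps take away?}

We find that, at the level of optimal bounds, they take nothing.
The best lower bound on the speed in terms of the anchored expansion constant is the same as the best bound in terms of the Cheeger constant, and regular trees attain it.

\subsection{Anchored expansion}

Let $G=(V,E)$ be an infinite, connected, locally finite graph with a root $o$.
Multiple edges are allowed, and loops are not.
The distance of a vertex $x$ from the root is denoted by $|x|$, and $B_r=\{x:|x|\le r\}$.
For $S\subset V$, let $\vol(S)=\sum_{x\in S}\deg x$, and let $\partial S$ be the set of edges with exactly one end in $S$.
The \textbf{anchored expansion constant} of $G$ is
\[
  \Phi=\lim_{m\to\infty}\ \inf\Big\{\frac{|\partial S|}{\vol(S)} : o\in S,\ S\text{ is connected},\ m\le\vol(S)<\infty\Big\},
\]
and $G$ has anchored expansion if $\Phi>0$.
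The Cheeger constant $\Phi_0$ is the infimum of the same ratio over all finite non-empty sets, so $\Phi_0\le\Phi$.
The \textbf{growth rate} of $G$ is $g=\limsup_{r\to\infty}\vol(B_r)^{1/r}$.
Anchored expansion implies $g>1$, and if all degrees are at most $d$ then $g\le d-1$.
Let $(X_n)$ be the simple random walk on $G$ started at $o$.
Its lower speed is $\liminf_{n\to\infty}|X_n|/n$.

Thomassen~\cite{Thomassen} showed that isoperimetric conditions on connected sets containing the root suffice for transience.
Anchored expansion was introduced by Benjamini, Lyons and Schramm~\cite{BLS}, who conjectured that for bounded degree graphs it implies positive lower speed.
Vir\'ag~\cite{Virag} proved the conjecture, with a bound of order $\Phi^7$ when the maximal degree is fixed.
The classical bound for non-amenable graphs is of order $\Phi_0^2$.
To our knowledge, the correct dependence on $\Phi$, and even the correct exponent, has remained open.
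Many random graphs with $\Phi_0=0$ are known to have anchored expansion.
Chen and Peres~\cite{CP} proved this for supercritical Galton--Watson trees, and Hermon and Hutchcroft~\cite{HH} proved it for supercritical percolation clusters in non-amenable transitive graphs.

The optimal bound is expressed through the increasing function
\[
  h(s)=s\log\frac{1+s}{1-s},\qquad s\in[0,1],
\]
where $h(1)=\infty$.
Note that $h(s)\ge 2s^2$.

\begin{theorem}\label{thm:speed}
  If $G$ has bounded degrees and $\Phi>0$, then almost surely
  \begin{equation}\label{eq:speed}
    \liminf_{n\to\infty}\frac{|X_n|}{n}\ \ge\ \frac{h(\Phi)}{\log g}.
  \end{equation}
  In particular, if all degrees are at most $d$, then the lower speed is at least $2\Phi^2/\log(d-1)$.
\end{theorem}

The $d$-regular tree $\T_d$ has $\Phi=\frac{d-2}{d}$ and $g=d-1$, so both sides of~\eqref{eq:speed} are equal to $\frac{d-2}{d}$.

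Theorem~\ref{thm:speed} comes from a statement that does not involve distances at all.
Write
\[
  q_n(x)=\frac{\P[X_n=x]}{\deg x}\qquad\text{and}\qquad Q_n=q_n(X_n).
\]
One can think of $1/Q_n$ as the volume over which the walk has spread by time $n$.

\begin{theorem}\label{thm:entropy}
  If $G$ has bounded degrees and $\Phi>0$, then almost surely
  \begin{equation}\label{eq:entropy}
    \liminf_{n\to\infty}\frac1n\log\frac1{Q_n}\ \ge\ h(\Phi).
  \end{equation}
\end{theorem}

On a Cayley graph, the left-hand side is the asymptotic entropy of the walk.
In that setting, the lower bound $h(\Phi_0)$ follows from the entropy inequality of Gou\"ezel, Math\'eus and Maucourant~\cite{GMM} together with Mohar's bound on the spectral radius~\cite{Mohar}.
Theorem~\ref{thm:entropy} shows that neither symmetry nor a spectral gap is needed for it.

\subsection{Unbounded degrees}

Vir\'ag's theorem assumes bounded degrees.
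Benjamini, Paquette and Pfeffer~\cite{BPP} obtained positive speed without this assumption for stationary random graphs of at most exponential growth.
We need no stationarity, and only ask that the degrees seen by the walk do not grow too fast.

\begin{theorem}\label{thm:unbounded}
  Suppose that $\Phi>0$.
  Almost surely on the event
  \begin{equation}\label{eq:degrees}
    \limsup_{n\to\infty}\frac{\log\deg X_n}{\log n}<\frac12,
  \end{equation}
  the inequality~\eqref{eq:entropy} holds, and if $g<\infty$ then so does~\eqref{eq:speed}.
\end{theorem}

This contains the two previous theorems.
Condition~\eqref{eq:degrees} always holds if $\deg x=O(|x|^\alpha)$ for some $\alpha<\frac12$.
By the Borel--Cantelli lemma, it also holds almost surely in a stationary random graph whose root degree has a finite moment of some order larger than $2$.
At the exponent $\frac12$, even the positivity of the speed is lost.

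\begin{theorem}\label{thm:zero}
  There is a graph with $\Phi\ge\frac16$, $g=2$ and $\deg x=O(|x|^{1/2})$, on which the lower speed is almost surely zero.
\end{theorem}

\subsection{Sharpness}

Regular trees only provide a discrete set of values of $\Phi$, none of them small.
The next result shows that the function $h$ can not be increased at any point.
It also shows that the exponent $2$ is the right one when the maximal degree is fixed.

\begin{theorem}\label{thm:sharp}
  \leavevmode
  \begin{enumerate}
    \item For every $s\in(0,1)$, there is a graph with $\Phi=s$ and $\deg x=O(|x|^{1/4})$, on which~\eqref{eq:speed} and~\eqref{eq:entropy} are almost surely equalities.
    \item There are graphs with degrees at most $8$ and arbitrarily small $\Phi>0$, on which $\limsup_{n\to\infty}|X_n|/n\le 2^{10}\,\Phi^2$ almost surely.
  \end{enumerate}
\end{theorem}

\subsection{Flows instead of a spectral gap}

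The usual route to positive speed is through the spectral radius $\rho$.
It satisfies $\rho^2\le1-\Phi_0^2$, and $\P[X_n\in B_r]\le\rho^n\vol(B_r)^{1/2}$; see~\cite{Mohar} and~\cite[Chapter~6]{LP}.
This gives~\eqref{eq:speed} with $-\log(1-\Phi_0^2)$ in place of $h(\Phi)$.
On $\T_3$ the result is about half of the true speed, and when $\Phi_0=0$ it is void.

We work with flows.
A \textbf{flow} is a function $\theta$ from the directed edges to $[-1,1]$ that changes sign when an edge is reversed.
Its \textbf{drift} at $x$ is
\[
  \dr_\theta(x)=\frac1{\deg x}\sum_{e\text{ leaving }x}\theta(e).
\]
By the max-flow min-cut theorem, there is a flow with drift at least $s$ everywhere if and only if $\Phi_0\ge s$; see~\cite{BLS} and~\cite[Chapter~6]{LP}.
Anchored expansion turns out to give the next best thing, a flow whose drift is at least $s$ on average along almost all trajectories.
For $\gamma\in(0,\frac18]$, consider the event
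\[
  \cD_n=\cD_n(\gamma)=\{\deg X_k\le n^{1/2-4\gamma}\text{ for all }k\le n\}.
\]

\begin{theorem}\label{thm:flow}
  Let $0<s<\Phi$ and $\gamma\in(0,\frac18]$.
  There are flows $\theta_1,\theta_2,\dots$ such that
  \[
    \P\Big[\cD_n\ \text{ and }\ \sum_{k<n}\dr_{\theta_n}(X_k)<sn\Big]=O(n^{-\gamma}).
  \]
\end{theorem}

Here and below, implicit constants may depend on the graph and on all parameters other than $n$.
Theorem~\ref{thm:flow} is dual to an isoperimetric inequality for the occupation measure of the walk, restricted to an essentially arbitrary event.
This inequality, Proposition~\ref{prop:iso}, is the main step of the paper.
Its proof uses Vir\'ag's decomposition of the graph into islands and an ocean.
The decomposition only enters an error term, which is why the constant $\Phi$ is preserved.

\section{Isoperimetry}\label{sec:iso}

In this section, fix $0<s<\Phi$.
The \textbf{excess} of a finite set $S\subset V$ is
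\[
  \ex(S)=s\cdot\vol(S)-|\partial S|.
\]
By the definition of $\Phi$, there is a constant $K\ge0$ such that
\begin{equation}\label{eq:K}
  \ex(S)\le K\qquad\text{for every finite connected $S$ containing $o$.}
\end{equation}
The volume is additive and the size of the boundary is submodular, so
\[
  \ex(S\cup T)+\ex(S\cap T)\ge\ex(S)+\ex(T).
\]

\subsection{The ocean}

The definitions and Lemma~\ref{lem:ocean} below are, up to small changes, from~\cite{Virag}.
We include the short proofs.
A finite set $C$ is a \textbf{core} if $\ex(T)\le\ex(C)$ for every $T\subset C$.
The \textbf{ocean} $O$ is the set of vertices that belong to no core.
The components of $V\setminus O$ are the islands.

\begin{obs}\label{obs:core}
  If $C$ is a core and $S$ is finite, then $\ex(S\cup C)\ge\ex(S)$.
  Finite unions of cores are cores, and so are connected components of cores.
\end{obs}

\begin{proof}
  We have $\ex(S\cup C)-\ex(S)\ge\ex(C)-\ex(S\cap C)\ge0$.
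  If $C,C'$ are cores and $T\subset C\cup C'$, it follows that $\ex(T)\le\ex(T\cup C)\le\ex(C\cup C')$.
  The last claim holds because the excess is additive over disjoint sets with no edges between them.
\end{proof}

The next lemma says that the ocean expands on its own, and that when a set is connected to the root, only the ocean vertices that are used need to be paid for.

\begin{lemma}\label{lem:ocean}
  \leavevmode
  \begin{enumerate}
    \item For every finite $S\subset O$, at least $s\cdot\vol(S)$ edges join $S$ to $O\setminus S$.
    \item If $A,R\subset V$ are finite, and $A\cup R$ is connected and contains $o$, then
    \[ \ex(A)\le K+\vol(R\cap O). \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), let $C$ be a core containing all neighbors of $S$ outside $O$.
  Let $T$ maximize the excess among subsets of $S\cup C$.
  Then $T$ is a core, so it is disjoint from $S$.
  Hence $\ex(S\cup C)\le\ex(T)\le\ex(C)$.
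  Writing $e(\cdot,\cdot)$ for the number of edges between two sets, this reads
  \[ s\cdot\vol(S)-e(S,O\setminus S)+e(S,C)\le0. \]

  For (2), choose a connected core through each vertex of $R\setminus O$, and let $C$ be their union.
  The set $A\cup C\cup(R\cap O)=A\cup R\cup C$ is connected and contains $o$.
  Adding a vertex $x$ to a set decreases the excess by at most $\deg x$.
  By~\eqref{eq:K} and Observation~\ref{obs:core},
  \[ K\ge\ex(A\cup C)-\vol(R\cap O)\ge\ex(A)-\vol(R\cap O). \qedhere \]
\end{proof}

We next show that the walk spreads at a positive rate while it is in the ocean.
The value of the rate will not matter.
Let $P$ be the transition operator, which is self-adjoint with respect to $\langle f,f'\rangle=\sum_x f(x)f'(x)\deg x$.
For $k<l$, let $N(k,l)$ be the number of times $m$ with $k<m<l$ and $X_m\in O$.

\begin{lemma}\label{lem:spread}
  For all $0\le k<l$ and $\lambda>0$,
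  \[ \P\big[Q_l>\lambda^2e^{-s^2N(k,l)}Q_k\big]\le1/\lambda. \]
\end{lemma}

\begin{proof}
  Let $f$ be finitely supported, and let $F=\langle f,\one_Of\rangle$.
  Apply Lemma~\ref{lem:ocean}(1) to the level sets of $f^2\one_O$, and then use the Cauchy--Schwarz inequality.
  With the sum running over edges with both ends in $O$, we get
  \[
    sF\le\sum_{xy}|f(x)^2-f(y)^2|\le\langle f,(I-P)f\rangle^{1/2}(2F)^{1/2}.
  \]
  Therefore
  \[ \langle f,Pf\rangle\le\langle f,(1-\tfrac12s^2\one_O)f\rangle\le\langle f,W^{-2}f\rangle, \]
  where $W=\exp(\frac14s^2\one_O)$.
  The operator $WPW$ is self-adjoint with non-negative entries, so this shows that its norm is at most $1$.
  The functions $\sqrt{q_k}$ and $\sqrt{q_l}$ are unit vectors, and hence
  \[
    \E\Big[\sqrt{Q_l/Q_k}\ \prod_{m=k}^{l-1}W(X_m)W(X_{m+1})\Big]
    =\big\langle\sqrt{q_k},(WPW)^{l-k}\sqrt{q_l}\big\rangle\le1.
  \]
  The product is at least $\exp(\frac12s^2N(k,l))$, and Markov's inequality finishes the proof.
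\end{proof}

\subsection{Occupation measures}

Fix $n\ge2$.
A \textbf{trajectory} is a possible outcome of the first $n$ steps of the walk, including the edges used.
A \textbf{weight} is a function $\xi$ from trajectories to $[0,1]$, which we view as a random variable.
Its \textbf{occupation density} is the finitely supported function
\[
  u(x)=\frac1{\deg x}\sum_{k<n}\E\big[\xi\,\one_{\{X_k=x\}}\big].
\]
For $t>0$, let $S_t=\{x:u(x)>t\}$.
We have
\begin{equation}\label{eq:layers}
  \int_0^\infty\vol(S_t)\,dt=n\,\E\xi
  \qquad\text{and}\qquad
  \int_0^\infty|\partial S_t|\,dt=\sum_{xy\in E}|u(x)-u(y)|.
\end{equation}
We would like to apply~\eqref{eq:K} to the sets $S_t$, but they need not be connected.
Their small and large components are handled differently.
The small ones carry little mass, on any graph and for any weight.

\begin{lemma}\label{lem:small}
  Let $1\le M\le\sqrt n$, and let $S'_t$ be the union of the components of $S_t$ of volume at most $M$.
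  Then
  \[ \int_0^\infty\vol(S'_t)\,dt\le3M\sqrt n. \]
\end{lemma}

\begin{proof}
  Call a set small if it is a component of $S'_t$ for some $t>0$.
  If two small sets intersect or are joined by an edge, then one contains the other.
  So the maximal small sets are the components of the finite set $U=\bigcup_tS'_t$.
  Let $\varphi(x)$ be the expected time for a walk started at $x$ to reach $V\setminus U$.
  Then $\varphi=0$ outside $U$, and $(I-P)\varphi=1$ on $U$.

  Let $S$ be a component of $U$, and let $\varphi_S=\varphi\one_S$.
  The expected exit time from $S$ is at most $\vol(S)$ times the effective resistance from the starting point to $V\setminus S$; see~\cite[Chapter~2]{LP}.
  This resistance is at most the number of vertices of $S$, so
  \[ 0\le\varphi\le M^2. \]
  Let $t_S$ be the maximum of $u$ over the vertices outside $S$ that are adjacent to $S$.
  By maximality, a vertex $x\in S$ belongs to $S'_t$ exactly when $t_S\le t<u(x)$.
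  The function $(I-P)\varphi_S$ is orthogonal to constants.
  It equals $1$ on $S$, is non-positive at the vertices adjacent to $S$, and vanishes elsewhere.
  Thus
  \[
    \langle(I-P)\varphi_S,u\rangle=\langle(I-P)\varphi_S,u-t_S\rangle
    \ge\sum_{x\in S}(u(x)-t_S)\deg x=\int_0^\infty\vol(S'_t\cap S)\,dt.
  \]
  Summing over $S$ gives
  \[
    \int_0^\infty\vol(S'_t)\,dt\le\E\Big[\xi\sum_{k<n}(\varphi-P\varphi)(X_k)\Big]
    =\E\big[\xi\,(\varphi(X_0)-\varphi(X_n)+Y)\big]\le M^2+\E|Y|,
  \]
  where $Y=\sum_{k<n}\big(\varphi(X_{k+1})-P\varphi(X_k)\big)$ is a sum of martingale differences.
  The function $\varphi^2-(P\varphi)^2$ equals $2\varphi-1$ on $U$ and is non-positive elsewhere.
  Hence
  \begin{align*}
    \E Y^2&=\sum_{k<n}\E\big[\varphi(X_{k+1})^2-(P\varphi(X_k))^2\big]\\
    &\le\E\varphi(X_n)^2+\sum_{k<n}\E\big[\varphi(X_k)^2-(P\varphi(X_k))^2\big]
    \le M^4+2M^2n\le3M^2n.
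  \end{align*}
  The lemma follows, since $M^2\le M\sqrt n$ and $1+\sqrt3<3$.
\end{proof}

The large components will be connected to the root along trajectories of the walk.
A trajectory may be much longer than the size of a component.
However, apart from logarithmically many vertices, its ocean part lies in a set of negligible volume that is common to all the components.

Fix $\gamma\in(0,\frac18]$.
Call a trajectory \textbf{good} if it belongs to $\cD_n$ and
\begin{equation}\label{eq:good}
  Q_l\le n^8e^{-s^2N(k,l)}Q_k\qquad\text{for all }0\le k<l\le n.
\end{equation}
By Lemma~\ref{lem:spread} and a union bound, \eqref{eq:good} fails with probability at most $n^{-2}$.

\begin{prop}\label{prop:iso}
  The following holds for all large enough $n$.
  If $\xi$ is a weight supported on good trajectories, then its occupation density satisfies
  \[ \sum_{xy\in E}|u(x)-u(y)|\ \ge\ sn\,\E\xi-n^{1-\gamma}. \]
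\end{prop}

\begin{proof}
  Set
  \[ D=n^{1/2-4\gamma},\qquad M=n^{1/2-2\gamma},\qquad L=\lceil10s^{-2}\log n\rceil. \]
  Let $A_t=S_t\setminus S'_t$ be the union of the components of $S_t$ of volume greater than $M$.
  There are at most $\vol(A_t)/M$ such components.
  Let
  \[ Z_t=\Big\{y:\sum_{m<n}q_m(y)>nt\Big\}, \]
  and note that $\int_0^\infty\vol(Z_t)\,dt=1$.

  Fix $t$ for which $A_t$ is non-empty, and pick a vertex $x$ in one of its components.
  Since $u(x)>t$, there is $k<n$ with $\E[\xi\one_{\{X_k=x\}}]>(t/n)\deg x$.
  So $q_k(x)>t/n$, and some good trajectory begins with vertices $o=x_0,x_1,\dots,x_k=x$.
  If $m<k$ and $N(m,k)\ge L$ on this trajectory, then by~\eqref{eq:good},
  \[ q_m(x_m)\ge n^{-8}e^{s^2L}q_k(x)>nt, \]
  and so $x_m\in Z_t$.
  It follows that at most $L+1$ of the vertices $x_0,\dots,x_k$ lie in $O\setminus Z_t$.
  Each of them has degree at most $D$.

  Choose one such path for each component of $A_t$, and let $R$ be the union of their vertex sets.
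  Then $A_t\cup R$ is connected and contains $o$.
  Lemma~\ref{lem:ocean}(2) gives
  \[
    \ex(A_t)\le\vol(Z_t)+\big(K+(L+1)D\big)\frac{\vol(A_t)}{M},
  \]
  where we also used $\vol(A_t)\ge M$.
  This inequality is trivial when $A_t$ is empty.

  There are no edges between $A_t$ and $S'_t$, so $\ex(S_t)\le\ex(A_t)+\vol(S'_t)$.
  Integrate over $t$, and use~\eqref{eq:layers} and Lemma~\ref{lem:small}:
  \[
    sn\,\E\xi-\sum_{xy\in E}|u(x)-u(y)|=\int_0^\infty\ex(S_t)\,dt
    \le1+\big(K+(L+1)D\big)\frac nM+3M\sqrt n.
  \]
  The right-hand side does not depend on $\xi$, and is $O(n^{1-2\gamma}\log n)$.
\end{proof}

\section{Flows and entropy}

We first convert the isoperimetric inequality into a flow.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
  Choose $s'\in(s,\Phi)$, and use the definitions and results of Section~\ref{sec:iso} with $s'$ in place of $s$.
  Let $n$ be large.
  For a flow $\theta$ and a weight $\xi$ supported on good trajectories, define
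  \[
    F(\theta,\xi)=\E\Big[\xi\Big(s'n-\sum_{k<n}\dr_\theta(X_k)\Big)\Big].
  \]
  Orient each edge $e$ arbitrarily, from $e^-$ to $e^+$.
  If $u$ is the occupation density of $\xi$, then
  \[
    F(\theta,\xi)=s'n\,\E\xi-\langle u,\dr_\theta\rangle
    =s'n\,\E\xi-\sum_{e\in E}\theta(e)\big(u(e^-)-u(e^+)\big).
  \]
  Taking $\theta(e)$ to be the sign of $u(e^-)-u(e^+)$, Proposition~\ref{prop:iso} shows that $\min_\theta F(\theta,\xi)\le n^{1-\gamma}$ for every $\xi$.

  Only finitely many edges and trajectories are involved, so $\theta$ and $\xi$ range over finite dimensional cubes, and $F$ is affine in each of them.
  By the minimax theorem, a single flow $\theta_n$ satisfies $F(\theta_n,\xi)\le n^{1-\gamma}$ for all $\xi$.
  Let $\xi$ be the indicator of the good trajectories with $\sum_{k<n}\dr_{\theta_n}(X_k)<sn$.
  Then $(s'-s)n\,\E\xi\le n^{1-\gamma}$.
  The probability in the theorem is at most $\E\xi+n^{-2}$.
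\end{proof}

A trajectory that follows a flow goes against it when reversed, so its reversal is unlikely.
By reversibility, this forces $Q_n$ to be small.
Comparing the walk with its reversal in this way is in the spirit of Peyre's proof of the Carne--Varopoulos bound~\cite{Peyre}.
Let $e_m$ denote the directed edge used by the walk to go from $X_{m-1}$ to $X_m$.

\begin{lemma}\label{lem:reverse}
  For every flow $\theta$, every $s\in(0,1)$ and every $n\ge1$, the event
  \[
    \mathcal F=\Big\{\sum_{m=1}^n\theta(e_m)\ge sn\ \text{ and }\ \sum_{m=1}^n\dr_\theta(X_m)\ge sn\Big\}
  \]
  satisfies $\E[Q_n\one_{\mathcal F}]\le e^{-h(s)n}$.
\end{lemma}

\begin{proof}
  Let $(X'_m)$ be a random walk whose starting point has the law of $X_n$, and let $(e'_m)$ be its edges.
  For a trajectory with vertices $x_0,\dots,x_n$,
  \[
    q_n(x_n)\prod_{m=0}^{n-1}\frac1{\deg x_m}
    =\frac1{\deg o}\cdot\P[X_n=x_n]\prod_{m=1}^{n}\frac1{\deg x_m},
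  \]
  which is at most the probability that $X'$ follows the reversed trajectory.
  Summing over $\mathcal F$ gives $\E[Q_n\one_{\mathcal F}]\le\P[\mathcal F']$, where
  \[
    \mathcal F'=\Big\{\sum_{m=1}^n\theta(e'_m)\le-sn\ \text{ and }\ \sum_{m=1}^{n}\dr_\theta(X'_{m-1})\ge sn\Big\}.
  \]
  Let $a=\log\frac{1+s}{1-s}$, so that $\cosh a-s\sinh a=1$.
  By convexity, for $z\in[-1,1]$,
  \[ e^{-az}\le\cosh a-z\sinh a=1-(z-s)\sinh a. \]
  The conditional expectation of $e^{-a\theta(e'_m)}$ given the first $m-1$ steps is therefore at most $\exp(-(\dr_\theta(X'_{m-1})-s)\sinh a)$.
  Consequently,
  \[
    \E\exp\Big(-a\sum_{m=1}^n\theta(e'_m)+\sinh a\sum_{m=1}^n\big(\dr_\theta(X'_{m-1})-s\big)\Big)\le1.
  \]
  On $\mathcal F'$, the exponent is at least $asn=h(s)n$.
\end{proof}

The passage from entropy to speed is standard.

\begin{obs}\label{obs:speed}
  If $1<g<\infty$, then almost surely
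  \[ \liminf_{n\to\infty}\frac{|X_n|}n\ge\frac1{\log g}\liminf_{n\to\infty}\frac1n\log\frac1{Q_n}. \]
\end{obs}

\begin{proof}
  For positive rationals $b,v$ with $v\log g<b$, the probabilities
  \[ \P\big[|X_n|\le vn\text{ and }Q_n\le e^{-bn}\big]\le\vol(B_{vn})e^{-bn} \]
  are summable in $n$.
  Apply the Borel--Cantelli lemma to each such pair.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:speed},~\ref{thm:entropy} and~\ref{thm:unbounded}]
  By Observation~\ref{obs:speed}, it suffices to prove~\eqref{eq:entropy} on the event~\eqref{eq:degrees}.
  On this event, there is a rational $\gamma\in(0,\frac18]$ such that $\cD_n(\gamma)$ holds for all large $n$.
  We may therefore fix $\gamma$, and work on the event that $\cD_n$ holds for all large $n$.

  Fix $0<s<s'<\Phi$, and let $\theta=\theta_n$ be the flow given by Theorem~\ref{thm:flow} for $s'$.
  The sum $\sum_{m=1}^n(\theta(e_m)-\dr_\theta(X_{m-1}))$ has mean zero and variance at most $n$, since its terms are martingale differences.
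  So it is at least $-(s'-s)n$ except with probability $O(1/n)$.
  Also, $\sum_{m=1}^n\dr_\theta(X_m)$ and $\sum_{k<n}\dr_\theta(X_k)$ differ by at most $2$.
  The event $\mathcal F$ of Lemma~\ref{lem:reverse} thus satisfies $\P[\cD_n\setminus\mathcal F]=O(n^{-\gamma})$.
  By that lemma and Markov's inequality,
  \begin{equation}\label{eq:onetime}
    \P\big[\cD_n\text{ and }Q_n>ne^{-h(s)n}\big]=O(n^{-\gamma}).
  \end{equation}

  Let $n_r=r^b$, where $b>1/\gamma$ is an integer.
  The bound~\eqref{eq:onetime} is summable along this sequence, so almost surely on our event, $Q_{n_r}\le n_re^{-h(s)n_r}$ for all large $r$.
  For $n_r<n<n_{r+1}$, Lemma~\ref{lem:spread} gives $\P[Q_n>n^4Q_{n_r}]\le n^{-2}$, which is summable in $n$.
  Hence, almost surely on our event,
  \[ Q_n\le n^5e^{-h(s)n_r}\qquad\text{for all large $r$ and all }n_r\le n<n_{r+1}. \]
  Since $n_{r+1}/n_r\to1$, the left-hand side of~\eqref{eq:entropy} is at least $h(s)$.
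  Let $s$ increase to $\Phi$ along a sequence.
\end{proof}

\section{Slow walks}

This section contains the examples.
The first shows that the condition on the degrees can not be relaxed to the exponent $\frac12$, and the other two show that the conclusion can not be improved.

\subsection{Traps behind large degrees}

A vertex of large degree has enough boundary to hide a trap of comparable size.
A path of length $\sqrt r$ can hold the walk for a time of order $r$, which is enough to matter at distance $r$.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
  Let $m_r=\lceil\sqrt r\,\rceil$.
  Start with the rooted tree in which every vertex has two children.
  Replace each edge between depths $r-1$ and $r$ by $m_r$ parallel edges, and attach to each vertex of depth $r\ge1$ a path of length $m_r$, which we call its pipe.
  Clearly $g=2$.
  A tree vertex of depth $r$ has degree at most $4m_{r+1}$, and together with its pipe it has volume at most $6m_{r+1}$.

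  Let $S$ be a finite connected set containing the root, and let $S_0$ be its set of tree vertices.
  Counting tree edges directed away from the root, we get
  \[
    |\partial S|\ge\sum_{x\in S_0}\big(2m_{|x|+1}-m_{|x|}\big)\ge\sum_{x\in S_0}m_{|x|+1}\ge\tfrac16\vol(S).
  \]
  So $\Phi\ge\frac16$.

  Fix $A>1$.
  Let $\tau_r$ be the first time that the walk visits a tree vertex of depth $r$, which is almost surely finite.
  Let $\mathcal E_r$ be the event that the next step enters the pipe, and that the walk then stays in the pipe for more than $Ar$ steps.
  The walk enters the pipe with probability at least $1/(4m_{r+1})$.
  It then reaches the far end before leaving with probability $1/m_r$.
  From the far end, the time needed to leave is distributed as the exit time from $(-m_r,m_r)$ of a simple random walk on $\Z$ started at $0$.
  By Donsker's theorem, this time exceeds $Ar$ with probability bounded away from zero as $r\to\infty$.

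  So for large $r$, the conditional probability of $\mathcal E_r$ given the walk up to time $\tau_r$ is at least $c/r$, where $c=c(A)>0$.
  Since $\mathcal E_r$ is determined by time $\tau_{r+1}$, the conditional Borel--Cantelli lemma shows that infinitely many of these events occur almost surely.
  On $\mathcal E_r$, there is a time $n\ge Ar$ with $|X_n|\le r+m_r\le2r$.
  The lower speed is thus at most $2/A$, and $A$ is arbitrary.
\end{proof}

\subsection{Extremal graphs}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
  Let $\lambda=\frac{1+s}{1-s}$.
  We build the graph in layers, with layer $0$ consisting of the root.
  For $r\ge1$, let $b_r=\lceil\lambda^r\rceil$, put $\lceil b_rr^{-1/4}\rceil$ vertices in layer $r$, and join layers $r-1$ and $r$ by $b_r$ edges.
  Spread the ends of these edges as evenly as possible in each of the two layers.
  Every vertex of layer $r$ has an edge to layer $r-1$, so it is at distance $r$ from the root.
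  It has $(1+o(1))r^{1/4}$ edges to layer $r-1$ and $(\lambda+o(1))r^{1/4}$ edges to layer $r+1$.
  Also, $g=\lambda$.

  Let $\theta$ be the flow that equals $1$ on edges directed away from the root.
  Then $\dr_\theta(x)\to\frac{\lambda-1}{\lambda+1}=s$ as $|x|\to\infty$.
  Every finite $S$ satisfies $|\partial S|\ge\sum_{x\in S}\dr_\theta(x)\deg x$, so $\Phi\ge s$.
  By Theorem~\ref{thm:unbounded}, almost surely
  \[ \liminf_{n\to\infty}\frac{|X_n|}n\ge\frac{h(\Phi)}{\log\lambda}\ge\frac{h(s)}{\log\lambda}=s. \]
  In particular, $|X_n|\to\infty$.
  The process $|X_n|-\sum_{k<n}\dr_\theta(X_k)$ is a martingale with bounded increments, so $|X_n|/n\to s$.
  It follows that $\Phi=s$ and that~\eqref{eq:speed} is an equality.
  By Observation~\ref{obs:speed}, so is~\eqref{eq:entropy}.
\end{proof}

The last example has shortcuts that shrink distances, but which the walk rarely finds.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
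  Let $L\ge3$ be odd.
  Let $T$ be obtained from $\T_3$ by replacing each edge with a path of length $L$, and call the original vertices branch points.
  Take the Cartesian product of $T$ with the cycle $\Z/L\Z$, and in the copy $T\times\{0\}$ add back the edges of $\T_3$.
  The root is a branch point of this copy.
  All degrees are at most $8$.

  A finite subtree of $T$ with $b$ branch points has $b+2$ boundary edges and at most $(2b+1)L$ vertices.
  Applying this to the components of a finite set $S$ within each copy of $T$, we get $|\partial S|\ge\vol(S)/(16L)$.
  So $\Phi\ge1/(16L)$.

  Let $\ell(x)$ be the distance in $T$ between the projections of $x$ and $o$, divided by $L$.
  The added edges give $|x|\le\ell(x)+2L$.
  The increments of $\ell(X_n)$ are bounded by $1$.
  Their conditional mean is zero away from branch points, at most $1/L$ at branch points outside $T\times\{0\}$, and at most $1$ at branch points of $T\times\{0\}$.

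  Record the copy of $T$ that contains $X_n$, together with the distance in $T$ from $X_n$ to the nearest branch point.
  This pair is a finite irreducible Markov chain.
  It is reversible with respect to the measure that gives mass $12$ to each of the $L(L-1)/2$ states at positive distance, and mass equal to the degree, $5$ or $8$, to each state at distance zero.
  The total mass is at least $5L^2$.
  So the limiting fraction of time spent at the branch points of any one copy is at most $2/L^2$.
  By the strong law for martingales with bounded increments, almost surely
  \[
    \limsup_{n\to\infty}\frac{|X_n|}n\le\frac2{L^2}\Big(1+\frac{L-1}L\Big)\le\frac4{L^2}\le2^{10}\,\Phi^2.
  \]
  Finally, Theorem~\ref{thm:speed} gives $2\Phi^2/\log7\le4/L^2$, so $\Phi\to0$ as $L\to\infty$.
\end{proof}

\end{document}
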